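\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\s}{\mathrm{s}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{Local character relations for metaplectic groups\\ in odd characteristic}
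\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a local field of characteristic $p>2$. We prove that orbital integrals on the metaplectic group $\Mp(2n)$ over $F$ transfer to every elliptic endoscopic group, and we determine the image of the collective transfer. We then establish the endoscopic character relations with explicit coefficients, for tempered parameters and for Arthur parameters. No relation between $p$ and $n$ is assumed. The proof deforms $F$ to characteristic zero. It rests on an estimate for discrete series characters near the singular set that is uniform in the field.
\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 22E50; Secondary 11F70, 22E35\\
\textbf{Keywords} & endoscopy, metaplectic group, close local fields, character relation
\end{tabular}}

\tableofcontents

\section{Introduction}

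We study endoscopy for Weil's eightfold covering $\tilde G=\Mp(2n)$ of $G=\Sp(2n)$ over a local function field. The $p$-adic theory is both our model and our main input, so we describe it first.

\paragraph{Review of characteristic zero}
To each ordered pair $(n',n'')$ with $n'+n''=n$ belongs the split endoscopic group $G^!=\SO(2n'+1)\times\SO(2n''+1)$. W.-W.~Li \cite{Li11} defined transfer factors and proved that each test function $f$ on $\tilde G$ has a transfer $f^!$ to $G^!$. In \cite[Theorem 6.3.1, Corollary 6.3.3]{Li19} he showed that the transfers to all $G^!$ together identify the space of orbital integrals on $\tilde G$ with an explicit space $\mathcal I^{\mathcal E}(\tilde G)$, and that stable tempered characters of $G^!$ transfer to virtual tempered characters of $\tilde G$. Luo \cite{Luo} computed the coefficients in terms of the Gan--Savin correspondence \cite{GS}. Li \cite{Li24} extended the relations to Arthur parameters, and J.~Chen \cite{Ch} proved that the resulting packets are multiplicity free. All these results assume characteristic zero. Their proofs use descent by the exponential map and trace formulas over number fields.

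\paragraph{Positive characteristic}
The method of close fields is due to Deligne \cite{De} and Kazhdan \cite{Ka2}. Lemaire \cite{Le} applied it to orbital integrals on $\GL(N)$. Badulescu \cite{Ba} combined it with orthogonality relations to prove the Jacquet--Langlands correspondence in characteristic $p$, and his work is the closest in spirit to ours. Ganapathy and Varma \cite{GV} carried Arthur's parametrization for split classical groups over to function fields, under restrictions on the characteristic. Bartling and Ito \cite{BI} recently proved the standard endoscopic fundamental lemma in every characteristic, using the families of fields of Li-Huerta \cite{LH}. Das \cite{Das} obtained Kazhdan's isomorphism for covers of $\mathrm{SL}(2)$. We know of no earlier proof of the transfer or of the character relations for $\Mp(2n)$ in positive characteristic. For small $p$, even the local integrability of characters is not available; see \cite{AGKS}.

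\paragraph{Main results}
Put $H=\SO(2n+1)$. A \emph{parameter} for $H$ or $\tilde G$ is a $2n$-dimensional symplectic representation $\phi$ of $\WD_F=\mathrm W_F\times\mathrm{SU}(2)$, bounded unless we say otherwise. It is \emph{discrete} if it is a sum of distinct irreducible symplectic representations. Every parameter has the form $\phi_0\oplus\xi\oplus\xi^\vee$ with $\phi_0$ discrete. We write $\tau_\xi$ for the standard module of a general linear group attached to $\xi$, and $\rtimes$ for normalized parabolic induction. Let $\Sc_\phi$ be the component group of the centralizer of $\phi$ in $\Sp(2n,\C)$.

A parameter $\phi^!=(\phi',\phi'')$ of $G^!$ determines $\phi=\phi'\oplus\phi''$, the class $x(\phi^!)\in\Sc_\phi$ of $(1,-1)$, and the root number $\epsilon(\phi'')=\epsilon(\frac12,\phi'',\psi)=\pm1$. Every element of $\Sc_\phi$ is of the form $x(\phi^!)$.

\begin{theorem}\label{thm:main}
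Let $F$ be a local field of characteristic $p>2$, and let $n$ be arbitrary.
\begin{enumerate}
\item[(a)] For a discrete series representation $\sigma$ of $H(F)$, the sum of the irreducible symplectic $\xi$ such that $\tau_\xi\rtimes\sigma$ is irreducible is a discrete parameter of $H$. Let $\Pi^H_\phi$ be the fiber of this map over $\phi$. For $\phi=\phi_0\oplus\xi\oplus\xi^\vee$, let $\Pi^H_\phi$ consist of the constituents of the $\tau_\xi\rtimes\sigma_0$ with $\sigma_0$ in the packet of $\phi_0$. These sets are finite and non-empty, and they partition the tempered dual of $H(F)$. A test function has zero regular stable orbital integrals if and only if it is annihilated by all the distributions $S\Theta_\phi=\sum_{\sigma\in\Pi_\phi^H}\Theta_\sigma$.
\item[(b)] Every anti-genuine $f\in C_c^\infty(\tilde G)$ has a transfer $f^!$ to every $G^!$. The collective transfer is an isomorphism from the space of regular orbital integrals on $\tilde G$ onto $\mathcal I^{\mathcal E}(\tilde G)$.
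\item[(c)] There is a unique bijection $(\phi,\chi)\mapsto\pi_{\phi,\chi}$, from the pairs with $\chi\in\Sc_\phi^\vee$ onto the genuine tempered dual of $\tilde G$, such that
\begin{equation}\label{eq:main}
\epsilon(\phi'')\,S\Theta_{\phi^!}(f^!)=\sum_{\chi\in\Sc_\phi^\vee}\chi\bigl(x(\phi^!)\bigr)\,\Theta_{\pi_{\phi,\chi}}(f)
\end{equation}
for all $\phi^!$, all $f$, and all transfers $f^!$ of $f$.
\end{enumerate}
\end{theorem}

Thus the non-archimedean main theorem of \cite{Li19}, in Luo's explicit form, holds in every characteristic other than $2$. The proof also shows that the packets and the $\pi_{\phi,\chi}$ are compatible with close fields.

An Arthur parameter is a $2n$-dimensional symplectic representation $\Psi$ of $\WD_F\times\mathrm{SL}(2,\C)$, bounded on $\WD_F$. The objects $\Sc_\Psi$ and $x(\Psi^!)$ are defined as before, and $\epsilon(\Psi'')$ is the root number of $\Psi''|_{\WD_F}$. Let $x_\Psi\in\Sc_\Psi$ be the class of $\Psi(1,-1)$. In \S\ref{sec:arthur} we define the stable characters $S\Theta_{\Psi^!}$ by Arthur's recipe.

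\begin{theorem}\label{thm:arthur}
Let $F$ be as in Theorem \ref{thm:main} and let $\Psi$ be an Arthur parameter. There are unique semisimple genuine representations $\pi_{\Psi,\chi}$ of finite length, possibly zero, such that
\[
\epsilon(\Psi'')\,S\Theta_{\Psi^!}(f^!)=\sum_{\chi\in\Sc_\Psi^\vee}\chi\bigl(x_\Psi\,x(\Psi^!)\bigr)\,\Theta_{\pi_{\Psi,\chi}}(f)
\]
whenever $\Psi=\Psi'\oplus\Psi''$ and $f^!$ is a transfer of $f$. They are unitary, and $\bigoplus_\chi\pi_{\Psi,\chi}$ is multiplicity free.
\end{theorem}

\paragraph{Main ingredients}
We approximate $F$ by $p$-adic fields $F_i$. Hecke algebras of fixed level and regular orbital integrals vary continuously with $i$. This is not enough, for two reasons.
\begin{enumerate}
\item The transfer of a function of fixed level could have a level that grows with $i$. Descent gives no uniform bound, since the ramification of $F_i$ tends to infinity.
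\item A function whose regular stable orbital integrals vanish over $F$ could have non-zero ones over $F_i$, supported ever closer to the singular set. Then $S\Theta_{\phi^!}(f^!)$ could depend on the choice of $f^!$.
\end{enumerate}
Proposition \ref{prop:tight} is the key to both. It says that the elliptic part of a discrete series character has small mass near the singular set, uniformly in the representation and in $i$. It settles the second problem directly. For the first, formal degrees give level bounds on $H$, and the estimate carries them over to $\tilde G$.

\paragraph{Scope}
The $p$-adic theorems that we quote depend on Arthur's classification \cite{Ar13}, and hence on the twisted weighted fundamental lemma; see the introduction of \cite{Li24}. Our results inherit this dependence and add no further hypothesis. The preprints \cite{Li24,Ch} are used only for Theorem \ref{thm:arthur}. We do not treat characteristic $2$, and we do not identify the $\pi_{\phi,\chi}$ with theta lifts.

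\paragraph{Layout of this article}
Section \ref{sec:review} fixes the transfer factors and lists the results that we quote. Section \ref{sec:families} sets up families of close fields. The elliptic estimate is proved in \S\ref{sec:estimate} and the level bounds in \S\ref{sec:bounds}. Theorems \ref{thm:main} and \ref{thm:arthur} are proved in \S\ref{sec:proof} and \S\ref{sec:arthur}.

\subsection*{Conventions}
All local fields are non-archimedean, with residue field $\mathbb F_q$ and $q$ odd. We write $\oo,\pp,\varpi$ for the integers, the maximal ideal and a uniformizer.

A \emph{standard group} $\GG$ is a product of groups $\GL(N)$ and split $\SO(2n+1)$, and of at most one $\Mp(2n)$. Levi subgroups of standard groups are standard. On coverings, representations are genuine and test functions are anti-genuine. We denote by $\Hk(\GG)$ the algebra of test functions, by $K$ the group of $\oo$-points, which has volume $1$, and by $K_m$ its principal congruence subgroups, $m\ge1$. The bi-$K_m$-invariant functions form $\Hk_m(\GG)$. An irreducible representation has \emph{level $m$} if it has a non-zero $K_m$-fixed vector. A parameter has \emph{depth $\le r$} if it is trivial on the upper ramification groups of index $>r$.

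Let $\ch_g$ be the characteristic polynomial of $g$ in the standard representation, and let $d(g)$ be its discriminant. For a product of groups we work factor by factor. We call $g$ \emph{regular} if $d(g)\ne0$. Two regular elements are stably conjugate if and only if they have the same characteristic polynomial. A regular $g$ is \emph{elliptic} if its centralizer is compact modulo the center. For $\GL(N)$ this means that $\ch_g$ is irreducible. For $G$ and $H$ it means that every eigenvalue is Galois conjugate to its inverse.

\section{Review of endoscopy}\label{sec:review}

\subsection{The covering and the transfer factors}
In this subsection $F$ has any characteristic. We follow \cite[Chapter 2]{MVW} and \cite[\S\S2--3]{Li19}. Let $W=F^{2n}$ with its standard symplectic form, and put $L=\oo^{2n}$. The theory depends only on $\psi\circ\langle\cdot|\cdot\rangle$, so we may assume that the additive character $\psi$ has conductor $\oo$. The Heisenberg operators and the Weil representation $\omega$ satisfy
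\[
\varrho(w)\varrho(w')=\psi\bigl(\tfrac12\langle w|w'\rangle\bigr)\varrho(w+w'),\qquad
\omega(\tilde g)\varrho(w)\omega(\tilde g)^{-1}=\varrho(gw).
\]
Let $v_0$ be a unit vector fixed by $\varrho(L)$. The vectors $\varrho(w)v_0$, for $w\in W/L$, form an orthonormal basis. The covering splits over $K$, and this splitting fixes $v_0$. The Schr\"odinger model splits it over the $\GL$-factors of the standard Levi subgroups. The character $\Theta_\psi$ of $\omega$ is a function on the set $\det(g-1)\ne0$, of absolute value $|\det(g-1)|^{-1/2}$.

An element $\gamma=(\gamma',\gamma'')\in G^!(F)$ corresponds to a regular $\delta\in G(F)$ if $W=W'\oplus W''$ and $\delta=(\delta',\delta'')$, where $\delta'$ and $-\delta''$ have the eigenvalues of $\gamma'$ and $\gamma''$, the eigenvalue $1$ being omitted. Such a $\gamma$ is called $G$-regular. Let $\tilde y$ be the lift of $y=(-1_{W'},1_{W''})$ that acts in $\omega=\omega'\otimes\omega''$ by the parity operator of $\omega'$. Let $A=F[\delta'']$, and let $A^\sharp$ be the subalgebra fixed by $\delta''\mapsto\delta''^{-1}$. The transfer factor of \cite[\S5.3]{Li11} is
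\begin{equation}\label{eq:factor}
\Delta(\gamma,\tilde\delta)=\mathrm{sgn}_{A/A^\sharp}(b)\,\frac{\Theta_\psi(\tilde y\tilde\delta)}{|\Theta_\psi(\tilde y\tilde\delta)|},\qquad
b=\ch_{\delta'}(\delta'')(-\delta'')^{-n'}\det(1+\delta').
\end{equation}
Here $\mathrm{sgn}_{A/A^\sharp}$ is the product of the norm residue characters of the factors of $A^\sharp$. We take \eqref{eq:factor} as the definition in characteristic $p$ too.

Orbital integrals are normalized by $|D|^{1/2}$, where $D$ is the Weyl discriminant. We write $f_{\tilde G}$ for them, and $h^{\HH}$ for stable orbital integrals on a linear group $\HH$. A torus carries the measure $|\bigwedge_j dz_j/z_j|$, where $(z_j)$ is a basis of its absolute characters. Isomorphisms of tori preserve these measures. Put
\[
\mathcal T_{(n',n'')}f(\gamma)=\sum_{\delta\leftrightarrow\gamma}\Delta(\gamma,\tilde\delta)f_{\tilde G}(\tilde\delta).
\]
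We call $f^!$ a \emph{transfer} of $f$ if $(f^!)^{G^!}=\mathcal T_{(n',n'')}f$ on the $G$-regular set.

We recall the space $\mathcal I^{\mathcal E}(\tilde G)$ from \cite[\S5.1]{Li19}. Let $M^!$ be an elliptic endoscopic group of a Levi subgroup $\tilde M$. Each way of distributing the $\GL$-factors of $M^!$ between the two orthogonal factors makes $M^!$ a Levi subgroup of some $G^!$. Given one test function on each $G^!$, take the constant term along $M^!$ and translate it by $-1$ in the $\GL$-factors sent to $\SO(2n''+1)$. The space $\mathcal I^{\mathcal E}(\tilde G)$ consists of the stable orbital integrals of those tuples for which the result, up to functions with zero stable orbital integrals, is independent of the distribution and invariant under the Weyl group of $M$.

\subsection{Bernstein blocks}\label{sec:blocks}
The following facts hold for standard groups in any characteristic \cite{BD}; for coverings see also \cite{KS}. An irreducible representation has level $m$ if and only if its cuspidal support does. The irreducible representations of level $m$ are those of a finite union of Bernstein blocks. By Morita equivalence, $\Hk_m/[\Hk_m,\Hk_m]$ is the summand of $\Hk/[\Hk,\Hk]$ cut out by these blocks. The algebra $\Hk_m$ is a finite module over a finitely generated central subalgebra. Hence it is finitely presented, and its simple modules have bounded dimension.

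\subsection{Results in characteristic zero}\label{sec:zero}
Over a $p$-adic field we use the following.

\begin{enumerate}
\item[(Z1)] \emph{Harmonic analysis} (\cite{Ka1,Ar93}; for coverings \cite{Li12} and \cite[\S6.1]{Li19}). Characters are locally integrable. A test function has zero regular orbital integrals if and only if its tempered traces vanish, if and only if it is a sum of commutators. The groups $H$ and $\tilde G$ have finitely many discrete series of each level. These have pseudo-coefficients, whose non-elliptic regular orbital integrals vanish. A unitary discrete series $\pi$ satisfies
\[
\sum_{T\text{ elliptic}}|W(G,T)|^{-1}\int_{T/Z}|D(t)|\,|\Theta_\pi(t)|^2\,dt=1.
\]
Here $Z$ is the split center, and in this formula $\vol(T/Z)=1$.

\item[(Z2)] \emph{Packets for $H$} (\cite[Theorems 1.5.1, 2.2.1]{Ar13}, \cite{Ar96}, \cite[\S\S4.2, 6.1]{Li19}). Theorem \ref{thm:main}(a) holds, and $|\Pi_\phi^H|=|\Sc_\phi/\langle-1\rangle|$. (The reducibility criterion follows from this count, since $\tau_\xi\rtimes\sigma$ has length at most $2$.) The last assertion of (a) holds for all linear standard groups. Moreover, the parameter of a tempered representation and the parameter of its cuspidal support agree on inertia \cite{Mo,Xu}.

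\item[(Z3)] \emph{Endoscopy} (\cite{Li11,Li19,GS,Luo}). Theorem \ref{thm:main}(b) and (c) hold, and $\pi_{\phi,\chi}$ is a discrete series exactly when $\phi$ is discrete. Let $T_{\phi^!}$ be the virtual character on the right of \eqref{eq:main}. With the evident notation,
\begin{equation}\label{eq:induction}
S\Theta_\phi=\tau_\xi\rtimes S\Theta_{\phi_0},\qquad T_{\phi^!}=\tau_{\xi'\oplus\xi''}\rtimes T_{\phi_0^!}.
\end{equation}
The second formula follows from \cite[Theorem 3.4.6]{Li19} and $\epsilon(\xi''\oplus\xi''^\vee)=\det\xi''(-1)$. Finally, fix an elliptic $\gamma$ and suppose $n''>0$. The classes $\delta\leftrightarrow\gamma$ form a torsor under $H^1(F,G_\delta)$, and on it $\Delta_{(n',n'')}/\Delta_{(n,0)}$ is a multiple of a non-trivial character \cite[\S3.4]{Li19}.

\item[(Z4)] \emph{Formal degrees} \cite{ILM}. If $\phi$ is discrete and $\sigma\in\Pi_\phi^H$, then $\deg(\sigma)=c\,|\Sc_\phi|^{-1}|\gamma(0,\mathrm{Sym}^2\phi,\psi)|$, where $c>0$ depends only on $n$ and $q$.

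\item[(Z5)] \emph{Compact induction} \cite{St}. Since $q$ is odd, every irreducible supercuspidal representation of $H$ is compactly induced from a compact open subgroup.
\end{enumerate}

\section{Families of close fields}\label{sec:families}

\subsection{Total spaces}
From now on $F=F_\infty=\mathbb F_q((t))$ and $\varpi_\infty=t$. For $i\ge1$, let $F_i$ be obtained from the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$ by adjoining a root $\varpi_i$ of $X^i=p$. ``For large $i$'' always refers to finite $i$.

The map $\sum a_jt^j\mapsto\sum[a_j]\varpi_i^j$ is a measure-preserving isometry $F\to F_i$, and we use it to identify the underlying sets. On $\pp^{-a}$, $a\geq 0$, the sums and products in $F_i$ and in $F$ agree modulo $\pp^{i-2a}$. So the field operations are continuous in $i\in\mathcal N=\{1,2,\dots,\infty\}$. For an affine scheme $X$ of finite type over $\Z[\frac12]$, the \emph{total space}
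\[
\mathbf X=\bigsqcup_{i\in\mathcal N}X(F_i)\subset\mathcal N\times F^a
\]
is closed, hence locally compact, and morphisms of schemes give continuous maps. This is a pointwise form of the construction in \cite{LH,BI}. The groups $\pp^{-i}/\oo$ of $F_i$ and $F$ are identified, so we can choose a character $\psi_i$ of $F_i/\oo$ that agrees with $\psi$ on this subgroup. Then $(i,x)\mapsto\psi_i(x)$ is locally constant.

\begin{lemma}\label{lem:smooth}
Let $u:X\to Y$ be a smooth morphism of such schemes.
\begin{enumerate}
\item[(i)] The map $\mathbf X\to\mathbf Y$ has a continuous local section through every point. If $u$ is finite \'etale, its image is open and closed.
\item[(ii)] Let $\nu$ be a nowhere vanishing relative form of top degree. Let $\varphi$ be a locally constant function above an open set $\mathbf U\subset\mathbf Y$, with support proper over $\mathbf U$. Then $y\mapsto\int_{u^{-1}(y)}\varphi\,|\nu|$ is locally constant on $\mathbf U$.
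\end{enumerate}
\end{lemma}
\begin{proof}
Locally, $u$ is a standard \'etale map to $Y\times\mathbb A^e$ followed by the projection. The \'etale map is given by a simple root of a monic polynomial. By Hensel's lemma such a root extends uniquely and continuously to nearby points of the total space, so the map is a local homeomorphism. In these coordinates $|\nu|$ is a locally constant multiple of the Haar measure on $F^e$. This gives the local sections, and (ii) follows by a partition of unity. A finite morphism gives a proper map, because the coordinates on $X$ satisfy monic equations over $Y$.
\end{proof}

\subsection{The covering in families}
Put $c(\tilde g)=(\omega(\tilde g)v_0,v_0)$. This function is bi-$K$-invariant. At the Schr\"odinger lift of $\varpi^\lambda=\lambda(\varpi)$ it equals $q^{-\sum_j|\lambda_j|/2}$, where $\lambda\in\Z^n$. By the Cartan decomposition, each $g$ therefore has a unique lift $\s(g)$ with $c(\s(g))>0$. The section $\s$ is bi-$K$-equivariant and extends the splittings over $K$ and over $\GL(n)$. Since $v_0$ is a pure tensor for the standard decompositions of $W$, it is compatible with the isomorphisms $\tilde M\simeq\prod_j\GL(n_j)\times\Mp(2n^\flat)$. We use $\s$ to topologize $\tilde{\mathbf G}$ as $\mu_8\times\mathbf G$. Then $c$ is locally constant.

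Let $\cc$ and $\cc^!$ be the spaces of characteristic polynomials for $G$ and $G^!$. The factor $\Delta$ is a function on the covering of the total space of $X=G_\reg\times_\cc\cc^!$.

\begin{lemma}\label{lem:cover}
The group law of $\tilde{\mathbf G}$ is continuous, and so are the canonical splittings over the standard unipotent radicals. The functions $\Theta_\psi$ and $\Delta$ are locally constant on their total spaces of definition.
\end{lemma}
\begin{proof}
The operator $E_g=\int_L\varrho(gx)\,dx$ is the orthogonal projection onto $\C\,\omega(\tilde g)v_0$, and $(\varrho(w)v_0,v_0)=\mathbf 1_L(w)$. Computing $(E_gE_{gh}v_0,v_0)$ and $(\varrho(w)E_gv_0,v_0)$ in two ways gives
\begin{align*}
c(\tilde g)\,c(\tilde h)\,\overline{c(\tilde g\tilde h)}&=\int_{L\times L}\psi\bigl(\tfrac12\langle x|hx'\rangle\bigr)\,\mathbf 1_L(gx+ghx')\,dx\,dx',\\
\overline{c(\tilde g)}\,\bigl(\varrho(w)\omega(\tilde g)v_0,v_0\bigr)&=\int_L\psi\bigl(\tfrac12\langle w|gx\rangle\bigr)\,\mathbf 1_L(w+gx)\,dx.
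\end{align*}
Both integrals are locally constant by Lemma \ref{lem:smooth}. The phase of the first determines the cocycle of $\s$, so the group law is continuous.

A compact subset of a standard unipotent radical is conjugated into $K_1$ by a suitable $\varpi^\lambda$. There the canonical splitting equals $\s$, since a pro-$p$ group has only one splitting. The canonical splitting commutes with this conjugation, so it is continuous.

Taking the trace in the basis $\varrho(w)v_0$, we find
\[
\Theta_\psi(\tilde g)=\int_W\bigl(\varrho(-w)\varrho(gw)\omega(\tilde g)v_0,v_0\bigr)\,dw.
\]
By the second formula above, the integrand is locally constant and vanishes unless $(g-1)w\in L+gL$. Its support is thus proper over the set $\det(g-1)\ne0$, and Lemma \ref{lem:smooth} applies.

It remains to treat the two factors in \eqref{eq:factor}. The involution $y$ and the endomorphism $b_1=(1_{W'},b)$ of $W$ depend algebraically on the point of $X$. Let $y_0\in K$ be the standard involution of the same type as $y$. The orbit map $g\mapsto gy_0g^{-1}$ is smooth, and is surjective on rational points by Witt's theorem. So locally $y=gy_0g^{-1}$ with $g$ continuous, and $\tilde y=g\,\s(y_0)g^{-1}$ is continuous. Hence $\Theta_\psi(\tilde y\tilde\delta)$ is locally constant.

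Finally, $\mathrm{sgn}_{A/A^\sharp}(b)$ is the ratio of the Weil indices of the non-degenerate quadratic forms
\[
\langle w|(\delta-\delta^{-1})b_1w\rangle\quad\text{and}\quad\langle w|(\delta-\delta^{-1})w\rangle.
\]
Indeed, on $W''$ they are the traces of two Hermitian forms of rank one over $A$ that differ by the factor $b$. Non-degenerate forms can locally be diagonalized continuously. The Weil index of $ax^2$ depends only on the valuation and leading digit of $a$ and on $\psi|_{\pp^{-1}}$. So the ratio is locally constant.
\end{proof}

\subsection{Orbital integrals}\label{sec:orbital}
A \emph{family} on a standard group is a locally constant, compactly supported, anti-genuine function $f=(f_i)$ on its total space. By compactness, all $f_i$ lie in $\Hk_m$ for one $m$. Every test function over $F$ extends to a family, and two extensions agree for large $i$. By Lemmas \ref{lem:smooth} and \ref{lem:cover}, families are stable under convolution, under $f^*(g)=\overline{f(g^{-1})}$, and under the constant term
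\[
f_P(x)=\delta_P(x)^{1/2}\int_K\int_Uf(k^{-1}xuk)\,du\,dk,\qquad P=MU.
\]
In any characteristic, $\Theta_{I_P(\tau)}(f)=\Theta_\tau(f_P)$, and $f$ and $f_P$ have the same normalized (stable) orbital integrals at the regular elements of $M$.

\begin{lemma}\label{lem:orbital}
For a family $h$ on a linear standard group or on $G$, the stable orbital integral of $h$ is locally constant on the total space of regular characteristic polynomials. For a family $f$ on $\tilde G$, the same holds for $\mathcal T_{(n',n'')}f$ on the $G$-regular set. In particular, if $f_i^!$ is a transfer of $f_i$ for infinitely many $i$, then $f^!_\infty$ is a transfer of $f_\infty$.
\end{lemma}
\begin{proof}
The map $\ch$ is smooth on the regular set, and its fibers are the stable classes. Dividing an invariant volume form by the volume form of the base gives a measure on each fiber. For a maximal torus $T$, the conjugation map from $(G/T)\times T$ has Jacobian $D$. The map $\ch|_T$ has a Jacobian $j$ whose square is a unit on the regular part of the base. So on each conjugacy class the fiber measure is $|D/j|$ times the quotient measure, up to a constant independent of $i$. Hence the stable orbital integral is a locally constant multiple of the fiber integral of $h$. Likewise $\mathcal T_{(n',n'')}f$ is a locally constant multiple of the fiber integral of $\Delta f$ along $X\to\cc^!$. The supports are proper over the regular part of the base, because $h$ and $f$ have compact support. Apply Lemmas \ref{lem:smooth} and \ref{lem:cover}.
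\end{proof}

\subsection{Hecke algebras and representations}
Fix a standard group $\GG$ and $m\ge1$, and write $\GG_i$ for the group over $F_i$. Let $t_g\in\Hk_m$ be the function supported above $K_mgK_m$ that equals $\vol(K_mgK_m)^{-1}$ on $\s(K_mgK_m)$. For $i\ge m$ the groups $K/K_m$ are identified with each other. The next proof is Kazhdan's \cite{Ka2}; Lemma \ref{lem:cover} lets it run on the covering.

\begin{proposition}\label{prop:kazhdan}
For large $i$ there is a $*$-isomorphism $\kappa_i:\Hk_m(\GG_\infty)\to\Hk_m(\GG_i)$ that sends $t_{k\varpi^\lambda k'}$ to $t_{k\varpi_i^\lambda k'}$ for all $k,k'\in K/K_m$ and dominant $\lambda$. If $f$ is a family with $f_\infty\in\Hk_m$, then $\kappa_i(f_\infty)=f_i$ for large $i$.
\end{proposition}
\begin{proof}
We have $t_kt_gt_{k'}=t_{kgk'}$. The Iwahori factorization of $K_m$ gives $t_{\varpi^\lambda}t_{\varpi^\mu}=t_{\varpi^{\lambda+\mu}}$ for dominant $\lambda,\mu$. On the covering, this also uses that $\s$ is multiplicative on the diagonal torus and that pro-$p$ subgroups have unique splittings. So $\Hk_m$ is generated by the $t_k$ and by the $t_{\varpi^\lambda}$ with $\lambda$ in a finite generating set of the dominant monoid. These generators form families.

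Over $F$ they are subject to finitely many defining relations, by \S\ref{sec:blocks}. Each relation holds for large $i$, since convolution preserves families. We obtain a homomorphism $\kappa_i$ with the stated values. It commutes with $*$ for large $i$, as one checks on the generators. For each $\lambda$ it maps the functions supported above $K\varpi^\lambda K$ onto the corresponding space over $F_i$. Both spaces have dimension $\vol(K\varpi^\lambda K)/\vol(K_m\varpi^\lambda K_m)$, which does not depend on $i$. So $\kappa_i$ is bijective. The last assertion holds for each $t_g$, hence in general.
\end{proof}

We obtain a bijection $\pi\mapsto\pi_i$ between the irreducible representations of level $m$, with $\Theta_{\pi_i}(\kappa_if)=\Theta_\pi(f)$. We call it \emph{transport} and extend it to virtual characters. For $m\le m'$ the two maps $\kappa_i$ agree on the generators of $\Hk_m$ for large $i$. So $\pi_i$ does not depend on $m$ once $i$ is large.

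On the Galois side, fix $r$. For large $i$, Deligne's isomorphism \cite{De} gives a bijection $\phi\mapsto\phi_i$ between representations of depth $\le r$. It preserves images, tensor operations, conductors and root numbers. For $\GL(N)$, the local Langlands correspondence preserves depth, and for each $m$ and large $i$ it intertwines the two transports in level $m$ \cite{ABPS,Ga}.

\begin{proposition}\label{prop:transport}
Fix $m$. For large $i$ the following hold for all representations of level $m$.
\begin{enumerate}
\item[(i)] On $H$ and $\tilde G$, transport preserves temperedness, square-integrability and formal degrees.
\item[(ii)] For a standard parabolic subgroup $P$, we have $I_P(\tau)_i=I_P(\tau_i)$ as virtual characters.
\end{enumerate}
Moreover, if $\pi_i$ is unitary for infinitely many $i$, then $\pi$ is unitary.
\end{proposition}
\begin{proof}
The map $\kappa_i$ matches the elements $t_g$ and preserves the volumes of their supports. So corresponding matrix coefficients of $K_m$-fixed vectors have the same $L^a$-norms for every $a$. This gives (i).

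The $\Hk_m$-modules $I_P(\tau)^{K_m}$ have bounded dimension. The modules of a given dimension over a finitely generated algebra form an affine variety. By Noetherianity there is therefore a finite set $\Xi\subset\Hk_m$, containing the unit, such that any module with the same traces on $\Xi$ as some $I_P(\tau)^{K_m}$ has the same semisimplification. For large $i$ we have $(\kappa_if)_P=\kappa_i(f_P)$ for all $f\in\Xi$. Hence $I_P(\tau)$ and $I_P(\tau_i)$ have the same traces on $\Xi$, for every $\tau$. All their constituents have level $m$, and (ii) follows.

Under the last hypothesis, the simple $\Hk_{m'}$-module $\pi^{K_{m'}}$ is unitary for every $m'\ge m$. The invariant Hermitian forms are unique up to scalars, so they glue to a positive form on $\pi$.
\end{proof}

\section{An estimate on the elliptic set}\label{sec:estimate}

\subsection{Volumes}
In this subsection $\GG$ is $\GL(N)$, $G$ or $H$. It is realized in $\GL(N)$, using an antidiagonal form in the last two cases, and $Z$ is its split center. Fix $R\geq0$. Let $\Omega=\Omega_R$ be the set of $g$ such that the entries of $g$ and $g^{-1}$ have absolute value $\le q^R$. It is bi-$K$-invariant, its volume does not depend on $i$, and its total space is compact. For a dominant cocharacter $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$, put
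\[
\Omega_\lambda=\Omega\cap\varpi^\lambda\Omega\varpi^{-\lambda},\qquad \ell(\lambda)=\max_j(\lambda_j-\lambda_{j+1}).
\]
The constants $C,c>0$, and those implied by $\ll$, depend only on $\GG$, $q$ and $R$, and not on $i\in\mathcal N$.

\begin{lemma}\label{lem:gap}
If $g\in\Omega_\lambda$ is elliptic, then $|d(g)|\ll q^{-\ell(\lambda)/N}$.
\end{lemma}
\begin{proof}
Write $\ell=\ell(\lambda)$, and let $\equiv$ denote equality up to $O(q^{-\ell})$. The matrix entries and eigenvalues of $g^{\pm1}$ are $O(1)$.

Suppose first that $\GG=G$ or $H$. Choose $j\le n$ with $\lambda_j-\lambda_{j+1}=\ell$, and cut matrices into blocks of sizes $j$, $N-2j$, $j$. The blocks of $g$ and of $g^{-1}$ above the diagonal are $\equiv0$. If $A_1,A_2,A_3$ are the diagonal blocks of $g$, then
\begin{equation}\label{eq:blocks}
\ch_g\equiv\ch_{A_1}\ch_{A_2}\ch_{A_3}.
\end{equation}
The resultant of $\ch_g$ and $\ch_{A_1}$ is therefore $\equiv0$. So some eigenvalue $a$ of $g$ satisfies $|\ch_{A_1}(a)|\ll q^{-\ell/N}$. Since $g$ is elliptic, $a^{-1}$ is Galois conjugate to $a$, and $\ch_{A_1}(a^{-1})$ satisfies the same bound.

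The last diagonal block $A_1^\dagger$ of $g^{-1}$ is conjugate to the transpose of $A_1$, and $A_3A_1^\dagger\equiv1$. Hence
\[
\ch_{A_3}(a)\equiv\det(A_3)\det(aA_1^\dagger-1)=\pm\det(A_3)\,a^j\,\ch_{A_1}(a^{-1}).
\]
Two of the factors in \eqref{eq:blocks} are thus $O(q^{-\ell/N})$ at $a$. It follows that $|\ch_g'(a)|\ll q^{-\ell/N}$. Up to sign, $d(g)$ is the product of the values of $\ch_g'$ at the eigenvalues, and the lemma follows.

For $\GL(N)$ use two blocks. Each of the two factors is $O(q^{-\ell/N})$ at some eigenvalue. All eigenvalues are Galois conjugate, so both are small at the same one, and we conclude as before.
\end{proof}

\begin{lemma}\label{lem:small}
For all $\eta>0$ and all $\lambda$,
\[
\vol(K\varpi^\lambda K)\cdot\vol\{g\in\Omega_\lambda:|d(g)|\le\eta\}\le C\eta^c.
\]
\end{lemma}
\begin{proof}
We use an elementary fact. Let $Q$ be a polynomial of degree $\le e$ in $a$ variables whose largest coefficient has absolute value $1$. Then $\vol\{x\in\oo^a:|Q(x)|\le\eta\}\le C_1\eta^{c_1}$, with constants depending only on $a$ and $e$. For $a=1$ and $x\in\oo$, we have $|Q(x)|=\prod|x-\alpha|$ over the integral roots $\alpha$, which gives the bound $e\eta^{1/e}$. For $a>1$, expand $Q$ in the last variable and choose a coefficient $Q_0$ that is again normalized. Apply induction to the set $|Q_0|\le\eta^{1/2}$, and the case $a=1$ to its complement.

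Let $B$ be the lower triangular Borel subgroup. For each $g$, the function $b\mapsto d(gb)$ on $B$ is not identically zero. Indeed, the Zariski closure of $BgB$ contains $B$, so $BgB$ contains a regular element over the algebraic closure, and every element of $BgB$ is conjugate to one in $gB$. In the usual coordinates, $B(\oo)$ is a product of copies of $\oo^\times$ and $\oo$, and $d(gb)$ is a Laurent polynomial of bounded degree whose coefficients are regular functions of $g$. The largest absolute value of a coefficient is continuous and positive on the total space of $\Omega$, including at $i=\infty$. By compactness it is bounded below. Thus, for every $g\in\Omega$, the proportion of $b\in B(\oo)$ with $|d(gb)|\le\eta$ is $\ll\eta^c$.

The set $\Omega_\lambda$ is right invariant under $K_\lambda=K\cap\varpi^\lambda K\varpi^{-\lambda}$, and $K_\lambda\supset B(\oo)$. Averaging over $B(\oo)$ gives
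\[
\vol\{g\in\Omega_\lambda:|d(g)|\le\eta\}\ll\eta^c\vol(\Omega_\lambda).
\]
Now $\Omega$ consists of $\vol(\Omega)$ cosets of $K$. A coset of $K$ meets a coset of $\varpi^\lambda K\varpi^{-\lambda}$ in at most one coset of $K_\lambda$. Hence $\vol(\Omega_\lambda)\le\vol(\Omega)^2\vol(K_\lambda)$. Finally, $\vol(K\varpi^\lambda K)=\vol(K_\lambda)^{-1}$.
\end{proof}

\subsection{Characters}
For an elliptic $g$, put $O(\varphi)(g)=\int_{\GG/Z}\varphi(x^{-1}gx)\,dx$, where $Z\cap K$ has volume $1$. Let $\Omega(\eta)$ be the set of elliptic $g\in\Omega$ with $|d(g)|<\eta$.

\begin{proposition}\label{prop:tight}
Fix $R$ and one of the groups $\GL(N)$, $H$, $\tilde G$. Then
\[
\lim_{\eta\to0}\ \sup_{i<\infty}\ \sup_\pi\ \int_{\Omega(\eta)}|\Theta_\pi(g)|\,dg=0,
\]
where $\pi$ runs over all unitary discrete series over $F_i$, of any level.
\end{proposition}
\begin{proof}
Let $\varphi$ be the indicator function of $\Omega(\eta)$. By Weyl's integration formula, the integral equals
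\[
\sum_{T\text{ elliptic}}|W(\GG,T)|^{-1}\int_T|D(t)|\,|\Theta_\pi(t)|\,O(\varphi)(t)\,dt,
\]
with $\vol(T/Z)=1$. For $\GL(N)$, only those $t$ with $|\det t|$ in a bounded range contribute. By the Cauchy--Schwarz inequality and (Z1), the square of the integral is $\ll J(\eta)$, where
\[
J(\eta)=\sum_T|W(\GG,T)|^{-1}\int_T|D|\,O(\varphi)^2\,dt=\int_{\GG}\varphi\,O(\varphi)\,dg\le\int_{\GG/Z}\vol\bigl(\Omega(\eta)\cap x\Omega x^{-1}\bigr)\,dx.
\]
Apply the Cartan decomposition to $x$, followed by Lemmas \ref{lem:gap} and \ref{lem:small}. There are at most $(1+\ell)^N$ dominant $\lambda$ modulo the center with $\ell(\lambda)=\ell$. Therefore
\[
J(\eta)\ll\sum_{\ell\ge0}(1+\ell)^N\min\bigl(\eta,\,Cq^{-\ell/N}\bigr)^c.
\]
The right side does not depend on $i$ and tends to $0$ with $\eta$.
\end{proof}

\section{Levels and depths}\label{sec:bounds}

\subsection{Test functions with elliptic support}
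For $G$ and $H$, the elliptic set is open and closed in the regular total space. Indeed, a regular $g$ is non-elliptic exactly when $\ch_g$ is divisible by the product of a non-constant monic polynomial and its reciprocal. Such factorizations form a finite \'etale scheme over the regular set, and Lemma \ref{lem:smooth}(i) applies.

Every compact subgroup of $G(F_i)$ or $H(F_i)$ is conjugate into the stabilizer of a point of the closed base alcove of the building. These stabilizers contain $K_1$. They move the base vertex a bounded distance, so they lie in $\Omega_{R_0}$ for some $R_0$ independent of $i$. In particular, $\Omega_{R_0}$ meets every elliptic conjugacy class.

\begin{lemma}\label{lem:pseudo}
Let $\pi$ be a discrete series of $H$ or $\tilde G$ over $F$. There is a family $f$, supported on the elliptic set, such that for large $i$ the sum of $\Theta_{\pi'}(f_i)$ over the packet of $\pi_i$ is non-zero.
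\end{lemma}
\begin{proof}
Let $\pi$ have level $m$, and fix a large $i_0$. By \S\ref{sec:blocks}, $\pi_{i_0}$ has a pseudo-coefficient in $\Hk_m$. Write it as $\kappa_{i_0}(a_\infty)$, and extend $a_\infty$ to a family $a$. By Proposition \ref{prop:transport}(i), $a_i$ is a pseudo-coefficient of $\pi_i$ for all large $i$.

Let $f$ be the restriction of $a$ to the elliptic elements with $|d|\ge\eta$. It is a family. The non-elliptic orbital integrals of $a_i$ vanish. So by Proposition \ref{prop:tight} we can choose $\eta$ such that $|\Theta_{\pi'}(a_i-f_i)|<2^{-n}$ for all large $i$ and all discrete series $\pi'$. The packet has at most $2^n$ members, and the sum of their traces at $a_i$ is $1$.
\end{proof}

The groups $G$ and $H$ have the same space $\cc$ of characteristic polynomials, once the factor $X-1$ is removed for $H$.

\begin{lemma}\label{lem:prescribe}
Let $u$ be a locally constant function on the total space of $\cc_\reg$, with compact support inside the elliptic set. There are families $h$ on $H$ and $f$ on $\tilde G$ such that, for all finite $i$,
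\[
h_i^H=u_i,\qquad\mathcal T_{(n,0)}f_i=u_i,\qquad\mathcal T_{(n',n'')}f_i=0\quad\text{if }n''>0.
\]
\end{lemma}
\begin{proof}
Work on $H$ or $G$, with $\Omega=\Omega_{R_0}$. Let $g$ vary in a compact part of the elliptic total space. By Lemma \ref{lem:gap}, applied with a larger $R$, the set of $x$ with $x^{-1}gx\in\Omega$ is bounded. So $O(\mathbf 1_\Omega)$ is locally constant there, by Lemma \ref{lem:smooth}, and it is positive.

Choose $\eta$ with $|d|\ge\eta$ on the support of $u$. Let $a$ be equal to $\mathbf 1_\Omega/O(\mathbf 1_\Omega)$ on the elliptic elements with $|d|\ge\eta$, and zero elsewhere. This is a family, and $O(a)=1$ on those elements. Its normalized orbital integrals are thus constant on each stable class. Its stable orbital integral $w$ is locally constant by Lemma \ref{lem:orbital}, and positive at $\ch_g$ whenever $a(g)\neq0$.

On $H$, take $h=a\cdot(u/w)\circ\ch$. On $\tilde G$, take $f=\overline{\Delta_{(n,0)}}\cdot a\cdot(u/w)\circ\ch$, which is a family by Lemma \ref{lem:cover}. The first two identities are immediate. The third follows from the last assertion of (Z3).
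\end{proof}

\subsection{Uniform bounds}

\begin{proposition}\label{prop:bounds}
Let $\GG$ be a standard group.
\begin{enumerate}
\item[(a)] For every $m$ there is an $r$ such that, for large $i$, every tempered irreducible representation of $\GG_i$ of level $m$ has a parameter of depth $\le r$.
\item[(b)] For every $r$ there is an $m$ such that, for large $i$, every tempered irreducible representation of $\GG_i$ with a parameter of depth $\le r$ has level $m$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\GL(N)$ this is the preservation of depth. By \eqref{eq:induction} and \S\ref{sec:blocks}, it remains to treat discrete series of $H$ and of $\tilde G$.

\emph{Step 1: formal degree and depth.} Let $\phi$ be a discrete parameter over $F_i$. The irreducible summands of $\phi|_{\mathrm W_{F_i}}$ are self-dual. If an unramified character twists one of them into another, its square fixes the first, so its order is at most $4n$. Hence the Frobenius eigenvalues in $L(s,\mathrm{Sym}^2\phi)$ lie in a finite set depending only on $n$ and $q$. This $L$-function has no pole at $0$ or $1$. By (Z4), for $\sigma\in\Pi_\phi^H$,
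\[
\deg(\sigma)\asymp q^{\mathrm{Sw}(\mathrm{Sym}^2\phi)/2},
\]
with constants depending only on $n$ and $q$; here $\mathrm{Sw}$ is the Swan conductor. The kernel of $\mathrm{Sym}^2$ is $\{\pm1\}$ and $p$ is odd, so $\phi$ and $\mathrm{Sym}^2\phi$ have the same depth $r$. We have $r\le\mathrm{Sw}(\mathrm{Sym}^2\phi)\le n(2n+1)r$. Thus bounding $\deg(\sigma)$ is equivalent to bounding the depth of $\phi$, uniformly in $i$.

\emph{Step 2: (a) for $H$.} There are finitely many discrete series of level $m$, and transport preserves their formal degrees. Apply Step 1.

\emph{Step 3: (b) for $H$.} By (Z2) and \S\ref{sec:blocks} we may assume that $\sigma$ is supercuspidal. By (Z5), it is compactly induced from a representation $\Lambda$ of a group $J$, and we may enlarge $J$ so that $K_1\subset J\subset\Omega_{R_0}$. By Step 1, $\dim\Lambda=\deg(\sigma)\vol(J)$ is bounded. Choose $e\geq1$, independent of $i$, with $q^{e-1}>\dim\Lambda$.

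Let $T$ be the diagonal torus and $U_\alpha$ a root subgroup. The group $T(1+\pp)$ acts on $U_\alpha(\pp)\simeq\pp$ through all of $1+\pp$. A character of $\pp$ that is non-trivial on $\pp^e$ has stabilizer inside $1+\pp^e$, hence at least $q^{e-1}$ conjugates. It cannot occur in $\Lambda$. So $\Lambda$ is trivial on every $U_\alpha(\pp^e)$. The group generated by $U_{\alpha}(\pp^e)$ and $U_{-\alpha}(\pp^e)$ contains $\alpha^\vee(1+\pp^{2e})$. These subgroups generate $T(1+\pp^{2e})$, because the coroot lattice has index $2$ and $p$ is odd. Therefore $\Lambda$ is trivial on $K_{2e}$, and $\sigma$ has level $2e$.

\emph{Step 4: (a) for $\tilde G$.} Let $\pi$ be one of the finitely many discrete series of level $m$ over $F$. Take $f$ from Lemma \ref{lem:pseudo}. Lemmas \ref{lem:orbital} and \ref{lem:prescribe} give a family $h$ on $H$ such that $h_i$ is a transfer of $f_i$ for the datum $(n,0)$. Let $\phi$ be the parameter of $\pi_i$. By \eqref{eq:main} over $F_i$, we have $S\Theta_\phi(h_i)\ne0$ for large $i$. So some member of $\Pi^H_\phi$ has the level of the family $h$. Step 2 bounds the depth of $\phi$.

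\emph{Step 5: (b) for $\tilde G$.} Let $\phi$ be a discrete parameter over $F_i$ of depth $\le r$. By Step 3, $\Pi_\phi^H$ contains $\sigma_i$ for some $\sigma$ in a fixed finite set of discrete series of $H(F)$. Lemma \ref{lem:pseudo} attaches to $\sigma$ a family $h$ with $S\Theta_\phi(h_i)\ne0$. Take $f$ from Lemma \ref{lem:prescribe} with $u=h^H$. Fourier inversion in \eqref{eq:main} gives
\[
\Theta_{\pi_{\phi,\chi}}(f_i)=|\Sc_\phi|^{-1}S\Theta_\phi(h_i)\ne0\qquad\text{for every }\chi.
\]
So every $\pi_{\phi,\chi}$ has the level of $f$. Only finitely many families $f$ occur.
\end{proof}

\section{Proof of the character relations}\label{sec:proof}

\subsection{Construction of the packets}\label{sec:packets}
Let $\phi$ be a discrete parameter of $H$ over $F$. By Proposition \ref{prop:bounds}(b), for large $i$ the character $S\Theta_{\phi_i}$ is a sum of distinct $\Theta_{\sigma_i}$, with $\sigma$ in a fixed finite set. It is therefore the transport of one of finitely many virtual characters. The same holds for $T_{\phi_i^!}$ when $\phi'$ and $\phi''$ are discrete. Indeed, its coefficients are $\pm1$. By \eqref{eq:induction}, its constituents occur in $\tau_{\xi_i}\rtimes\pi_i$, where $\xi$ is the sum of the common summands of $\phi'$ and $\phi''$, and $\pi$ lies in a fixed finite set of discrete series.

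There are finitely many discrete parameters of each rank and bounded depth. By a diagonal argument, every infinite set of indices contains an infinite subset $\mathcal M$ along which each of these virtual characters is eventually the transport of a single one. \emph{Until the end of \S\ref{sec:transfer}, finite indices $i$ are taken in $\mathcal M$.}

This defines $S\Theta_\phi$ and $T_{\phi^!}$ over $F$ for discrete parameters. Define them for all other parameters by \eqref{eq:induction}. By Proposition \ref{prop:transport}(ii) and the compatibility for $\GL(N)$, we obtain the following uniform statement. For every $r$ and all large $i$,
\begin{equation}\label{eq:transport}
(S\Theta_\phi)_i=S\Theta_{\phi_i},\qquad(T_{\phi^!})_i=T_{\phi_i^!}\qquad\text{for all }\phi,\phi^!\text{ of depth}\le r.
\end{equation}

The properties of packets now pass from $F_i$ to $F$. The character $S\Theta_\phi$ is a sum of distinct tempered irreducible characters; call the set of these $\Pi_\phi^H$. The character $T_{\phi^!}$ depends only on $\phi$ and $x(\phi^!)$. Its Fourier coefficients on $\Sc_\phi$ are irreducible tempered characters, which we call $\Theta_{\pi_{\phi,\chi}}$. Distinct $\phi$ give disjoint packets, and distinct $(\phi,\chi)$ give distinct representations. By Proposition \ref{prop:bounds}(a), every tempered irreducible representation occurs, and the bounds of that proposition hold over $F$ as well. Transport preserves the length of $\tau_\xi\rtimes\sigma$, so the sets $\Pi_\phi^H$ have the description given in Theorem \ref{thm:main}(a).

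For a linear standard group $\HH$, define $S\Theta_\phi$ factor by factor.

\begin{lemma}\label{lem:criterion}
Fix $m$. For large $i$, the following hold for all $h\in\Hk_m(\HH)$, $f\in\Hk_m(\tilde G)$ and $f^!\in\Hk_m(G^!)$.
\begin{enumerate}
\item[(i)] We have $S\Theta_\phi(h)=0$ for all $\phi$ if and only if $(\kappa_ih)^{\HH}=0$.
\item[(ii)] The identity \eqref{eq:main} holds for all $\phi^!$ if and only if $\kappa_if^!$ is a transfer of $\kappa_if$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $r$ from Proposition \ref{prop:bounds}(a). For parameters of depth $>r$, all the traces involved vanish, over $F$ and over $F_i$. For depth $\le r$, the traces and root numbers agree by \eqref{eq:transport}. So each spectral condition over $F$ is equivalent to the same condition over $F_i$. Conclude by (Z2) and (Z3).
\end{proof}

\subsection{Stability}

\begin{proposition}\label{prop:density}
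Let $\HH$ be a linear standard group over $F$, and let $h\in\Hk(\HH)$. Then $h^{\HH}=0$ if and only if $S\Theta_\phi(h)=0$ for all $\phi$.
\end{proposition}
\begin{proof}
Extend $h$ to a family. The ``if'' part follows from Lemmas \ref{lem:criterion}(i) and \ref{lem:orbital}.

For the converse we use induction on $\dim\HH$. The assertion says that two linear maps on $\Hk(\HH)$ have the same kernel, and this property passes to tensor products. So we may assume that $\HH$ is $\GL(N)$ or $H$. Suppose that $h^{\HH}=0$.

Let $P=MU$ be a proper standard parabolic subgroup. The stable orbital integrals of $h_P$ vanish on a dense set of regular classes, hence on all of them. By induction, all stable tempered characters of $M$ annihilate $h_P$. This proves $S\Theta_\phi(h)=0$ for non-discrete $\phi$. By Lemma \ref{lem:criterion}(i) for $M$, it also shows that $h_i^{\HH}$ vanishes on the non-elliptic classes for large $i$.

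Now let $\phi$ be discrete, which for $\GL(N)$ means irreducible. Choose $R$ such that $\Omega_R$ contains the support of the family, and fix $\eta>0$. The image under $\ch$ of the part of this support where $|d|\ge\eta$ is compact. By Lemma \ref{lem:orbital}, $h_i^{\HH}$ therefore vanishes where $|d|\ge\eta$, for large $i$. Over $F_i$, the character $S\Theta_{\phi_i}$ is a locally integrable function that is constant on regular stable classes. Weyl's integration formula gives, for large $i$,
\[
S\Theta_\phi(h)=S\Theta_{\phi_i}(h_i)=\int_{\Omega(\eta)}h_i(g)\,S\Theta_{\phi_i}(g)\,dg.
\]
The functions $h_i$ are uniformly bounded, and so is the size of the packet. By Proposition \ref{prop:tight}, the right side has a bound that is independent of $i$ and tends to $0$ with $\eta$. Hence $S\Theta_\phi(h)=0$.
\end{proof}

\subsection{The transfer}\label{sec:transfer}

\begin{proof}[Proof of Theorem \ref{thm:main}]
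Part (a) follows from \S\ref{sec:packets} and Proposition \ref{prop:density}.

\emph{Existence of the transfer.} Let $f\in\Hk_m(\tilde G)$. Take $r$ from Proposition \ref{prop:bounds}(a) for $\tilde G$, and then $m'\ge m$ from part (b) for $G^!$. Fix an index $i$ that is large for these bounds and for Lemma \ref{lem:criterion} in level $m'$. Let $h$ be a transfer of $\kappa_if$ over $F_i$. By \eqref{eq:main} over $F_i$, it is annihilated by the stable characters of depth $>r$.

Consider the Bernstein blocks of $G^!(F_i)$ whose cuspidal support has a parameter of depth $\le r$. By (Z2), their tempered members make up exactly the packets of depth $\le r$. Each block contains a tempered representation, so these blocks have level $m'$. Projecting $h$ onto them changes no stable tempered trace. By \S\ref{sec:blocks}, the projection lies in $\Hk_{m'}$ modulo commutators. So $\kappa_if$ has a transfer of the form $\kappa_if^!$, with $f^!\in\Hk_{m'}(G^!)$.

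By Lemma \ref{lem:criterion}(ii), the pair $(f,f^!)$ satisfies \eqref{eq:main} over $F$. By the same lemma, $\kappa_jf^!$ is a transfer of $\kappa_jf$ for all large $j\in\mathcal M$. By Lemma \ref{lem:orbital}, $f^!$ is a transfer of $f$.

\emph{Part (c).} Two transfers of $f$ have the same stable orbital integrals on the $G$-regular set, which is dense in the regular set. By Proposition \ref{prop:density} they have the same stable traces. So \eqref{eq:main} holds for every transfer. Uniqueness of the $\pi_{\phi,\chi}$ follows by Fourier inversion.

\emph{Injectivity.} Suppose that all transfers of $f\in\Hk_m(\tilde G)$ have zero stable orbital integrals. By (c), the tempered traces of $f$ vanish, and so do those of $\kappa_if$ for large $i$. By (Z1) and \S\ref{sec:blocks}, $\kappa_if$ lies in $[\Hk_m,\Hk_m]$. Hence so does $f$, and its orbital integrals vanish.

\emph{The image.} Membership of a tuple in $\mathcal I^{\mathcal E}(\tilde G)$ is a finite list of conditions $a^{M^!}=0$. Each function $a$ is obtained from the tuple by constant terms, central translations, Weyl conjugations and differences. These operations preserve families. By Proposition \ref{prop:density} and Lemma \ref{lem:criterion}(i), a tuple satisfies the conditions over $F$ if and only if its transport satisfies them for all large $i$. Together with (c), Lemma \ref{lem:criterion}(ii) and (Z3), this shows that the image lies in $\mathcal I^{\mathcal E}(\tilde G)$.

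Conversely, take a tuple of functions in the algebras $\Hk_m(G^!)$ that satisfies the conditions. Choose $r$ from Proposition \ref{prop:bounds}(a) for all the $G^!$, and then $m'\ge m$ from part (b) for $\tilde G$. Fix a large $i$. By (Z3), the transported tuple is the collective transfer of some function $a$ on $\tilde G_i$. By Fourier inversion in \eqref{eq:main}, the trace of $a$ vanishes on the packets of depth $>r$, hence on all tempered representations not of level $m'$. By \S\ref{sec:blocks} and (Z1), $a$ has the same orbital integrals as $\kappa_if$ for some $f\in\Hk_{m'}(\tilde G)$. As above, Lemmas \ref{lem:criterion}(ii) and \ref{lem:orbital} show that the given tuple is the collective transfer of $f$.
\end{proof}

Theorem \ref{thm:main} characterizes $S\Theta_\phi$ and $\pi_{\phi,\chi}$ in terms of $F$ alone, so they do not depend on $\mathcal M$. Every infinite set of indices contains such an $\mathcal M$. It follows that \eqref{eq:transport} holds for \emph{all} large $i$. In particular, $(\pi_{\phi,\chi})_i=\pi_{\phi_i,\chi}$.

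\section{Arthur parameters}\label{sec:arthur}

\subsection{Stable characters}
For unbounded parameters, define $S\Theta_\phi$ and $T_{\phi^!}$ by \eqref{eq:induction}. They are again compatible with transport. The identity $\epsilon(\phi'')S\Theta_{\phi^!}(f^!)=T_{\phi^!}(f)$ persists, since both sides are Laurent polynomials in the unramified twists of the $\GL$-components.

We recall the recipe of \cite[\S2.2]{Ar13}, which makes sense in any characteristic. Let $\theta$ be the pinned outer involution of $\GL(2n)$. For a self-dual $\phi$, the standard module $\tau_\phi$ is induced from an essentially tempered irreducible representation $\tau$ of a $\theta$-stable standard Levi subgroup $M$. Extend $\tau$ to $M\rtimes\langle\theta\rangle$ so that $\theta$ fixes its Whittaker functional. This extends $\tau_\phi$ and its Langlands quotient. Denote their twisted traces by $\tilde I_\phi$ and $\tilde J_\phi$. Let $\phi_\Psi$ be the Langlands parameter attached to $\Psi$. By the Langlands classification there are unique integers $n(\Psi,\phi)$ such that
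\[
\tilde J_{\phi_\Psi}=\sum_\phi n(\Psi,\phi)\,\tilde I_\phi,\qquad n(\Psi,\phi_\Psi)=1.
\]
The sum runs over the finitely many self-dual $\phi$ with the same cuspidal support as $\phi_\Psi$. We set
\[
S\Theta_\Psi=\sum_{\phi\text{ symplectic}}n(\Psi,\phi)\,S\Theta_\phi,\qquad S\Theta_{\Psi^!}=S\Theta_{\Psi'}\otimes S\Theta_{\Psi''}.
\]
In characteristic zero these are Arthur's stable characters.

\begin{lemma}\label{lem:twisted}
For large $i$ we have $n(\Psi_i,\phi_i)=n(\Psi,\phi)$ for all $\phi$.
\end{lemma}
\begin{proof}
The involution $\theta$ preserves $K_m$. It commutes with $\kappa_i$ for large $i$, as one checks on generators. So extensions of representations can be transported. We first show that transport preserves the Whittaker normalization of $\tau$.

Take $m$ larger than the conductors of the factors of $\tau$, which are also those of $\tau_i$. By the theory of the essential vector \cite{JPSS,Ma}, the Whittaker functional $\Lambda_i$ of $\tau_i$ is non-zero on $\tau_i^{K_m}$. Over $F$, the finite-dimensional space $(\tau(\theta)-1)\tau^{K_m}$ lies in the kernel of the Whittaker functional. It is therefore killed by the average $e$, against the Whittaker character, over a large compact open subgroup of the maximal unipotent subgroup $U$ of $M$. We may take this subgroup to be $\varpi^{-\lambda}U(\oo)\varpi^{\lambda}$. The same formula defines $e$ over each $F_i$, and $a=e*t_1$ is a family. The identity $\tau(a)(\tau(\theta)-1)=0$ transports to $\tau_i$. Applying $\Lambda_i$, we find that $\Lambda_i\circ\tau_i(\theta)=\Lambda_i$ on $\tau_i^{K_m}$. So the transported extension is the normalized one.

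Now $\tilde I_\phi(f)$ is the twisted trace of $\tau$ at the twisted constant term of $f$. This is the function $f_P$ of \S\ref{sec:orbital} with $k^{-1}xu\,\theta(k)$ in place of $k^{-1}xuk$, and it preserves families. Hence $\tilde I_{\phi_i}(f_i)=\tilde I_\phi(f_\infty)$ for each family $f$ and large $i$. The analogous identity holds for $\tilde J_{\phi_\Psi}$ up to a sign depending only on $i$. The finitely many $\tilde I_\phi$ are linearly independent on some finite set of test functions. So $n(\Psi_i,\phi_i)=\pm n(\Psi,\phi)$ with a common sign. Taking $\phi=\phi_\Psi$ shows that the sign is $+$.
\end{proof}

\subsection{The character relations}

\begin{proof}[Proof of Theorem \ref{thm:arthur}]
The distribution $f\mapsto\epsilon(\Psi'')S\Theta_{\Psi^!}(f^!)$ is the virtual character
\[
T_{\Psi^!}=\epsilon(\Psi'')\sum_{\phi',\phi''}n(\Psi',\phi')\,n(\Psi'',\phi'')\,\epsilon(\phi'')\,T_{\phi^!}.
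\]
By Lemma \ref{lem:twisted} and \eqref{eq:transport}, it transports to $T_{\Psi^!_i}$ for large $i$. The component groups and the elements $x_\Psi$, $x(\Psi^!)$ are the same over $F$ and $F_i$.

Over $F_i$, the assertion of the theorem is the main local theorem of \cite{Li24}, together with the multiplicity one theorem of \cite{Ch}. Hence $T_{\Psi^!}$ depends only on $\Psi$ and $x=x(\Psi^!)$; write it as $T_x$. Moreover,
\[
|\Sc_\Psi|^{-1}\sum_{x\in\Sc_\Psi}\chi(x_\Psi x)\,T_x
\]
is the character of a semisimple representation $\pi_{\Psi,\chi}$, whose transport is $\pi_{\Psi_i,\chi}$ for all large $i$. Fourier inversion gives the relation and its uniqueness. Transport preserves multiplicities, and unitarity follows from the last assertion of Proposition \ref{prop:transport}.
\end{proof}

\end{document}
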